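\documentclass[leqno,12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\orb}{orb}

\title[Inverting exceptional polynomials]{Inverting exceptional polynomials over finite fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that every exceptional polynomial of degree $d$ over $\F_q$ can be inverted in time polynomial in $\log dq$, given a table whose size is polynomial in $d\log q$.  For the Guralnick--M\"uller polynomials, and for all indecomposable exceptional polynomials whose degree is not a power of the characteristic, we obtain this running time from explicit formulas.  In particular, we disprove the hardness assumption behind the permutation-polynomial delay function of Boneh, Bonneau, B\"unz and Fisch.
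\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^m$ with $p$ prime.  We say that $f\in\F_q[X]$ is \emph{exceptional} if it permutes infinitely many finite extensions of $\F_q$.  In that case the equation $f(x)=c$ has exactly one solution $x\in\F_q$ for each $c\in\F_q$, and we denote this solution by $f^{-1}(c)$.  The general method for finding it is to compute $\gcd(f(X)-c,\,X^q-X)$, at a cost which grows at least linearly with $d:=\deg f$.  On the other hand, many exceptional polynomials can be evaluated with $O(\log d)$ field operations.  One is led to ask whether inverting an exceptional polynomial can really be so much harder than evaluating it.

This question was raised by Boneh, Bonneau, B\"unz and Fisch in the paper which introduced verifiable delay functions \cite{BBBF}.  A positive answer would give a function $c\mapsto f^{-1}(c)$ which is slow to compute but quick to check.  Monomials, Dickson polynomials and additive polynomials are all easy to invert, so they proposed the polynomials
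\begin{equation} \label{gm}
g(X):=\frac{(W-2a)W^s+(W^2+4a^2X)^{(s+1)/2}}{2X^s},
\qquad W:=X^s-aX+a,
\end{equation}
which are due to Guralnick and M\"uller \cite{GM}; see also \cite{Zhand}.  Here $p$ is odd, $s=p^r$ with $r\ge 1$, and $a\in\F_q^*$ is not an $(s-1)$-th power.  The degree of $g$ is $s^2$.  The resulting ``weak'' delay function rests on the assumption that $g$ cannot be inverted substantially faster than by a gcd computation.

In this paper we show that this assumption is false, and that after a precomputation every exceptional polynomial is easy to invert.  The reason is that a suitable function of the unknown $x$ satisfies a short equation which is linear over $\F_p$.  For the polynomials \eqref{gm} the equation is the following.

\begin{thm} \label{thmgm}
Let $g$ be as in \eqref{gm}, and let $c\in\F_q$.  Put $\tau:=c/a^{s+1}$ and
\[
R:=\F_q[Y]/(Y^2-\tau Y+a^{-1}).
\]
Let $A$ be the image of $Y$ in $R$, and let $u\mapsto\bar u$ be the\/ $\F_q$-automorphism of $R$ which sends $A$ to $\tau-A$.  Then the equation
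\begin{equation} \label{gmlin}
u+A\,\bar u^{\,s}=1
\end{equation}
has exactly one solution $u\in R$, and $g^{-1}(c)=-u\bar u$.
\end{thm}

Equation \eqref{gmlin} is a system of $2m$ linear equations over $\F_p$, however large $s$ may be.  Our next two results treat arbitrary exceptional polynomials which are \emph{indecomposable}, in the sense that they have degree at least $2$ and are not compositions of polynomials in $\F_q[X]$ of lower degree.  All algorithms are deterministic, running times refer to bit operations on a random access machine, $\F_q$ is presented by an irreducible polynomial over $\F_p$, and implied constants are absolute.

\begin{thm} \label{thmnon}
Let $f\in\F_q[X]$ be an indecomposable exceptional polynomial whose degree $d$ is not a power of $p$.  Then $f$ has a description by $O(\log dq)$ bits from which one can compute $f^{-1}(c)$, for any $c\in\F_q$, in time $(\log dq)^{O(1)}$.
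\end{thm}

\begin{thm} \label{thmaff}
Let $f\in\F_q[X]$ be an indecomposable exceptional polynomial of degree $d=p^e$ with $f'\ne 0$.  There exist $a_0,\dots,a_e,b\in\F_q[X]$ and $P\in\F_q[X,Y]$, of degree at most $7d$ in each variable and with $a_0\ne 0$, which have the following property.  For every $c\in\F_q$ with $a_0(c)\ne 0$, the equation
\[
a_e(c)\,y^{p^e}+\dots+a_1(c)\,y^p+a_0(c)\,y=b(c)
\]
has exactly one solution $y\in\F_q$, and $f^{-1}(c)=P(c,y)/a_0(c)$.
\end{thm}

Together with a data structure of Kedlaya and Umans \cite{KU}, these theorems give a result about all exceptional polynomials.

\begin{cor} \label{corall}
For every exceptional $f\in\F_q[X]$ of degree $d\ge 2$, there is a table of $(d\log q)^{O(1)}$ bits from which one can compute $f^{-1}(c)$, for any $c\in\F_q$, in time $(\log dq)^{O(1)}$.
\end{cor}

So an adversary who holds the table is delayed by no more than a fixed power of $\log dq$.  We do not bound the time needed to find the polynomials in Theorem~\ref{thmaff}, and hence Corollary~\ref{corall} is in general a statement about non-uniform adversaries.  No such qualification applies to the candidate of \cite{BBBF}, whose inverse has a closed form.

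\begin{cor} \label{corgm}
In Theorem~\ref{thmgm}, suppose that $\tau^2\ne 4/a$.  Then $\phi\colon y\mapsto\bar y^{\,s}$ is an automorphism of $R$ whose order $h$ divides $2m$, and
\[
u=\frac{V_0+V_1+\dots+V_{h-1}}{1-V_h},\qquad\text{where}\quad
V_i:=\prod_{j=0}^{i-1}\phi^j(-A).
\]
Consequently $g^{-1}(c)$ can be computed with $O(\log q\cdot\log 2m)$ operations in\/ $\F_q$, independently of $s$.
\end{cor}

Finding the roots of a polynomial from those of an affine multiple is an idea of Berlekamp, Rumsey and Solomon \cite{BRS}, and Patarin \cite{Patarin} used it in cryptanalysis.  For a typical polynomial of degree $d$ such a multiple has about $d$ terms, whereas our equations have $O(\log d)$ terms.  Guralnick and M\"uller obtained \eqref{gm} from an affine monodromy group, so the existence of some additive equation attached to $g$ is implicit in \cite{GM}; what matters here is that the equation, and the passage from its solution to $g^{-1}(c)$, are both cheap.  The closest earlier inversion result is due to Dobbertin \cite{Dobbertin}, who used an affine equation to invert permutations closely related to the M\"uller--Cohen--Matthews polynomials.  These form one of the three nonclassical families in Theorem~\ref{thmnon}, and we claim no novelty for that family.  Biryukov et al.\ \cite{Biryukov} have given parallel attacks on the algebraic delay functions built from power maps.  To our knowledge there has been no previous attack on \eqref{gm}.

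Theorems~\ref{thmnon} and \ref{thmaff} depend on the work of Fried, Guralnick and Saxl \cite{FGS}, and Theorem~\ref{thmnon} also uses the classification in \cite{GRZ,GZ}.  Classifications in degree $p^e$ have recently been announced in \cite{Fan,Dec}, but we do not use them.

Sections 2, 3 and 4 contain the proofs of the three theorems, and the corollaries are derived in Section~5.

%##################################################################

\section{Proof of Theorem~\ref{thmgm}}

Here $p$ is odd, and $s$, $a$, $W$ and $g$ are as in \eqref{gm}.  The first step is to rewrite $g$ in terms of the two roots of a quadratic equation.

\begin{lemma} \label{gmuv}
We have $g(0)=a^{s+1}+a^s$.  If $x\in\F_q^*$, and $u,v$ are elements of a commutative\/ $\F_q$-algebra such that $uv=-x$ and $a(u+v)=W(x)$, then
\[
g(x)=a^{s+1}\,\frac{(u^{s+1}-u^s)+(v^{s+1}-v^s)}{x^s}.
\]
\end{lemma}

\begin{proof}
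Modulo $X^{s+1}$ we have $W^s\equiv a^s(1-X^s)$ and $W^2+4a^2X\equiv a^2(1+X)^2+2aX^s$.  Hence
\begin{align*}
(W-2a)W^s&\equiv -a^{s+1}(1+X)+(a^{s+1}+a^s)X^s,\\
(W^2+4a^2X)^{(s+1)/2}&\equiv a^{s+1}(1+X+X^s)+a^sX^s.
\end{align*}
Adding these congruences shows that $g$ is a polynomial with constant term $a^{s+1}+a^s$.

For the second assertion, note that $W(x)^2+4a^2x=a^2(u-v)^2$.  Therefore
\[
2x^sg(x)=a^{s+1}\bigl((u+v)^{s+1}-2(u+v)^s+(u-v)^{s+1}\bigr).
\]
Since $(u\pm v)^{s+1}=(u^s\pm v^s)(u\pm v)$, the expression in parentheses is $2(u^{s+1}+v^{s+1}-u^s-v^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgm}]
For $y\in R$, the trace $y+\bar y$ and the norm $y\bar y$ lie in $\F_q$, and $y$ is a unit precisely when its norm is nonzero.  The element $A$ has trace $\tau$ and norm $1/a$.

The map $y\mapsto y+A\bar y^{\,s}$ is an additive endomorphism of the finite ring $R$, so \eqref{gmlin} has a unique solution provided that this map has trivial kernel.  Suppose that $y=-A\bar y^{\,s}$.  The norm $N$ of $y$ satisfies $aN=N^s$, and since $a$ is not an $(s-1)$-th power it follows that $N=0$.  Then $y^2=-AN\bar y^{\,s-1}=0$.  Thus $\bar y^{\,2}=0$, so $\bar y^{\,s}=0$ and finally $y=0$.

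Let $u$ be the solution of \eqref{gmlin}, and put $v:=\bar u$ and $x:=-uv\in\F_q$.  Taking norms in $1-u=Av^s$ gives $1-(u+v)-x=-x^s/a$, that is,
\[
a(u+v)=W(x).
\]
If $x\ne 0$ then $v$ is a unit, and
\[
A=\frac{1-u}{v^s}=\frac{u^{s+1}-u^s}{x^s}.
\]
Taking traces and applying Lemma~\ref{gmuv}, we obtain $g(x)=a^{s+1}\tau=c$.

If $x=0$ then $uv=0$ and $u+v=1$.  Hence $v^2=v$, and $v\ne 0$ because $v$ has trace $1$.  Equation \eqref{gmlin} becomes $(1-A)v=0$, so $1-A$ is not a unit, and its norm $1-\tau+1/a$ must vanish.  This says that $c=a^{s+1}+a^s$, so again $g(x)=c$.

We have found a preimage of every $c\in\F_q$.  Thus $g$ permutes $\F_q$, and $g^{-1}(c)=x$.
\end{proof}

%##################################################################

\section{Proof of Theorem~\ref{thmnon}}

We will go through the list of polynomials to which the theorem applies.  From now until the end of the section, $s=p^e$ with $e>1$ odd, and when $p=2$ we write
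\[
T(X):=X+X^2+X^4+\dots+X^{s/2},
\]
so that $T(X)^2+T(X)=X^s+X$.  An indecomposable polynomial with zero derivative has degree $p$, so the following statement is contained in \cite[Thm.~1.1 and Cor.~1.3]{GRZ}.

\begin{lemma} \label{list}
Let $f\in\F_q[X]$ be an indecomposable exceptional polynomial whose degree $d$ is not a power of $p$.  Up to composition on both sides with degree-one polynomials in\/ $\F_q[X]$, the polynomial $f$ is one of the following, where $\alpha\in\F_q^*$:
\begin{enumerate}
\item $X^d$ with $\gcd(d,q-1)=1$, or the Dickson polynomial $D_d(X,\alpha)$ with $\gcd(d,q^2-1)=1$;
\item for $p=2$ and $n\mid(s+1)$,
\[
X\left(\frac{T(\alpha X^n)}{\alpha X^n}\right)^{(s+1)/n};
\]
\item for $p=3$ and $4n\mid(s+1)$,
\[
X(X^{2n}-\alpha)^{(s+1)/(4n)}
\left(\frac{(X^{2n}-\alpha)^{(s-1)/2}+\alpha^{(s-1)/2}}{X^{2n}}\right)^{(s+1)/(2n)};
\]
\item for $p=2$ and $\alpha\ne 1$,
\[
\left(\frac{T(X)+\alpha}{X}\right)^{s}
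\left(T(X)+\frac{T(X)+\alpha}{\alpha+1}\,
T\Bigl(\frac{(\alpha^2+\alpha)X}{(T(X)+\alpha)^2}\Bigr)\right).
\]
\end{enumerate}
In the last three cases $d=s(s-1)/2$ and\/ $\F_q\cap\F_s=\F_p$.
\end{lemma}

Families (2) and (3) originate in \cite{CM,Muller} and \cite{LZ}, respectively.  In each of the cases (2)--(4) we will arrive at an equation of the following kind.

\begin{lemma} \label{few}
Let $K$ be a finite field of characteristic $p$ with $K\cap\F_s=\F_p$, and let $\gamma,c_0,\dots,c_j\in K$ with $c_j\ne 0$.  Then $\sum_{i=0}^j c_iy^{s^i}=\gamma$ has at most $p^j$ solutions $y\in K$.
\end{lemma}

\begin{proof}
We may assume that $\gamma=0$, so that the solutions form an $\F_p$-vector space.  A basis of this space remains independent over $\F_s$, because $K$ and $\F_s$ are linearly disjoint over $\F_p$.  Its $\F_s$-span consists of roots of a polynomial of degree $s^j$, so the basis has at most $j$ elements.
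\end{proof}

The equation for family (4) takes the most work, so we derive it separately.

\begin{lemma} \label{grz}
Let $f$ be the polynomial in case (4) of Lemma~\ref{list}.  Put $\beta:=\alpha^2+\alpha$, $P:=T(X)+\alpha$ and $F:=(\alpha+1)f$.  Then in\/ $\F_q[X]$ we have
\begin{gather}
X^s+X=P^2+P+\beta, \label{grz0}\\
F^2X^s=\beta^sP^2+FP^{s+1}+\beta P^{2s}, \label{grz1}\\
P^{s^2}+\Lambda(F)\,P^s+F^{s-1}P=F^s, \label{grz2}
\end{gather}
where
\[
\Lambda(Y):=\beta^{-s}\Bigl(\alpha^sY^s+\sum_{i=0}^{e-1}\beta^{(s+1)2^i}\,Y^{s-2^{i+1}}\Bigr).
\]
\end{lemma}

\begin{proof}
We compute in $\F_q(X)$.  Identity \eqref{grz0} follows from $T^2+T=X^s+X$.  Put $S:=T(\beta X/P^2)+\alpha+1$.  The definition of $f$ says that
\begin{equation} \label{defF}
FX^s/P^s=PS+\beta,
\end{equation}
and we have
\[
(PS)^2+P\cdot PS=P^2(S^2+S)=\beta^sX^sP^{2-2s}+\beta X+\beta P^2.
\]
Replacing $PS$ by $FX^s/P^s+\beta$ and using \eqref{grz0}, we get
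\[
F^2X^{2s}P^{-2s}+FX^sP^{1-s}+\beta^sX^sP^{2-2s}
=\beta(X+P^2+P+\beta)=\beta X^s.
\]
Multiplication by $P^{2s}/X^s$ yields \eqref{grz1}.

Define $B\in\F_q(X)$ by $P^{s^2}=BP^s+F^{s-1}P+F^s$.  We must show that $B=\Lambda(F)$.  By \eqref{grz0} and \eqref{grz1},
\[
F^2X=(\beta^s+F^2)P^2+FP^{s+1}+\beta P^{2s}+F^2(P+\beta).
\]
Raise this to the $s$-th power and substitute for $P^{s^2}$.  The result is
\[
F^{2s}X^s=(\beta^sB^2+F^sB+\beta^{s^2}+F^{2s})P^{2s}
+F^{2s-1}P^{s+1}+\beta^sF^{2s-2}P^2.
\]
Comparison with $F^{2s-2}$ times \eqref{grz1} gives
\[
\beta^sB^2+F^sB=\beta^{s^2}+F^{2s}+\beta F^{2s-2}.
\]
In terms of $C:=\beta^sB/F^s$ and $\eta:=\beta^{s+1}/F^2$, this reads $C^2+C=\eta^s+\eta+\beta^s$.  Hence $C=T(\eta)+\alpha^s+\epsilon$ for some $\epsilon\in\F_2$.

To find $\epsilon$ we evaluate at $X=\infty$.  The polynomial $P$ is monic of degree $s/2$, and $S(\infty)=\alpha+1$, so by \eqref{defF} the leading term of $F$ is $(\alpha+1)X^{s(s-1)/2}$.  It follows that the leading term of $B$ is that of $P^{s^2-s}$, namely $X^{s^2(s-1)/2}$.  Thus $C(\infty)=\beta^s/(\alpha+1)^s=\alpha^s$ and $\eta(\infty)=0$, whence $\epsilon=0$.  So $B=\beta^{-s}F^s(T(\eta)+\alpha^s)=\Lambda(F)$.
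\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnon}]
We describe $f$ by the parameters in Lemma~\ref{list} and the two degree-one polynomials.  The latter are trivial to invert, so we may assume that $f$ itself is in the list.  Let $x:=f^{-1}(c)$.

Case (1) is classical.  If $f=X^d$ then $x=c^{d'}$, where $d'>0$ and $dd'\equiv 1\pmod{q-1}$.  If $f=D_d(X,\alpha)$ then $x=D_{d'}(c,\alpha^d)$, where $dd'\equiv 1\pmod{q^2-1}$.  This value is the trace of $Y^{d'}$ in $\F_q[Y]/(Y^2-cY+\alpha^d)$, so it can be found by repeated squaring.

In the other cases we exhibit at most $27$ candidates for $x$, and select the right one by evaluating $f$.  The candidates come from equations as in Lemma~\ref{few}, whose solutions can be listed by Gaussian elimination over $\F_p$.  In cases (2) and (3) we have $f(0)=0$, so there we may assume that $c\ne 0$.

In case (2), put $z:=\alpha x^n$, $y:=z/T(z)$ and $\tau:=\alpha c^n$.  Then $x=c\,y^{(s+1)/n}$, so that $z=\tau y^{s+1}$ and $T(z)=\tau y^s$.  Substituting these into $T(z)^2+T(z)=z^s+z$ and dividing by $\tau y^s$, we find that
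\[
\tau^{s-1}y^{s^2}+\tau y^s+y=1.
\]
This leaves at most $4$ possibilities for $y$, and hence for $x$.

In case (3), put $z:=x^{2n}$, $\beta:=\alpha^{(s-1)/2}$ and $\tau:=c^{2n}$, and pick $v\in\F_{q^2}$ with $v^2=z-\alpha$.  Then $c=x\bigl((v^s+\beta v)/z\bigr)^{(s+1)/(2n)}$.  So $y:=z/(v^s+\beta v)$ is a nonzero element of $\F_{q^2}$ which satisfies
\[
x=c\,y^{(s+1)/(2n)},\qquad z=\tau y^{s+1},\qquad v^s+\beta v=\tau y^s.
\]
Since $\beta^2\alpha=\alpha^s$, we have $z^s-\beta^2z=(v^s+\beta v)(v^s-\beta v)$, and therefore
\[
v^s-\beta v=\tau^{s-1}y^{s^2}-\beta^2y.
\]
The sum and difference of our formulas for $v^s\pm\beta v$ express $2v^s$ and $2\beta v$ in terms of $y$.  The relation $(2\beta v)^s=\beta^s\cdot 2v^s$ then becomes
\[
\bigl(\tau y^s-\tau^{s-1}y^{s^2}+\beta^2y\bigr)^s
=\beta^s\bigl(\tau y^s+\tau^{s-1}y^{s^2}-\beta^2y\bigr).
\]
Here the coefficient of $y^{s^3}$ is nonzero, and $\F_{q^2}\cap\F_s=\F_3$ because $e$ is odd.  So there are at most $27$ possibilities for $y$, and hence for $x$.

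In case (4) we know that $F(x)=(\alpha+1)c$.  Thus \eqref{grz2} leaves at most $4$ possibilities for $P(x)$, and for each of them \eqref{grz0} leaves at most $2$ possibilities for $x$.

All the coefficients above can be computed in time $(\log dq)^{O(1)}$.  So can the values of $f$, by the formulas in Lemma~\ref{list}, except where a denominator vanishes.  At such a point $f$ is zero in cases (2) and (3).  In case (4) exactly one of $X$ and $P$ vanishes there, and \eqref{grz1} gives the value of $F$.
\end{proof}

%##################################################################

\section{Proof of Theorem~\ref{thmaff}}

Let $f$ be as in Theorem~\ref{thmaff}.  We write $k:=\F_q$, let $x$ be transcendental over $k$, and put $t:=f(x)$.  Let $E$ be the Galois closure of $k(x)/k(t)$, let $\Gamma:=\Gal(E/k(t))$, and let $\Omega\subset E$ be the set of the $d$ conjugates of $x$.  As $f$ is indecomposable, there is no field strictly between $k(t)$ and $k(x)$, so $\Gamma$ acts primitively on $\Omega$.  By the theorem of Fried, Guralnick and Saxl \cite{FGS}, in the form \cite[Thm.~1.1]{GRZ}, the group $\Gamma$ has a normal elementary abelian subgroup of order $d=p^e$.  This subgroup is transitive by primitivity, and hence regular.  It makes $\Omega$ into an affine space of dimension $e$ over $\F_p$, on which $\Gamma$ acts faithfully by affine maps.

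Let $D$ be the divisor of poles of $t$ in $E$.  The Riemann--Roch spaces $\mathcal L(jD)$ are stable under $\Gamma$, and $\mathcal L(jD)\cap k(t)$ consists of the polynomials in $t$ of degree at most $j$.  The degree bound in the theorem comes from the next lemma.

\begin{lemma} \label{span}
The space $\mathcal L(7D)$ contains a basis of $E$ over $k(t)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the constant field of $E$, let $g_E$ be its genus, and put $G:=\Gal(E/\ell(t))$.  For each place $Q$ of $\bar k(t)$, let $I_0,I_1,\dots\le G$ be the ramification groups, in the lower numbering, of a place of $\bar kE$ over $Q$.  Write $\orb(H)$ for the number of orbits of a group $H$ on $\Omega$.  The Riemann--Hurwitz formulas for $\bar k(x)$ and $\bar kE$ over $\bar k(t)$ are
\begin{align*}
2d-2&=\sum_Q\sum_{i\ge 0}\frac{|I_i|}{|I_0|}\bigl(d-\orb(I_i)\bigr),\\
\frac{2g_E-2}{|G|}+2&=\sum_Q\sum_{i\ge 0}\frac{|I_i|-1}{|I_0|};
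\end{align*}
for the first of these see \cite[\S2]{GZ}.  A nontrivial group of affine maps fixes at most $d/2$ points of $\Omega$, so it has at most $3d/4$ orbits.  Hence each term of the second sum is at most $4/d$ times the corresponding term of the first, and we conclude that $2g_E-2<6|G|$.

Since $D$ has degree $|G|$ over $\ell$, the Riemann--Roch theorem now shows that $\mathcal L(7D)/\mathcal L(6D)$ has dimension $|G|$ over $\ell$, and so dimension $[E:k(t)]$ over $k$.  Choose elements $\theta_j\in\mathcal L(7D)$ which represent a $k$-basis of this quotient.  It suffices to show that they are independent over $k(t)$.  Suppose that $\sum_j c_j\theta_j=0$ with $c_j\in k[t]$ not all zero.  Let $\delta$ be the largest degree of any $c_j$, and let $\gamma_j$ be the coefficient of $t^\delta$ in $c_j$.  Then
\[
\sum_j\gamma_j\theta_j=\sum_j(\gamma_j-c_j/t^\delta)\,\theta_j.
\]
The left side has no poles outside $D$.  Each $\gamma_j-c_j/t^\delta$ lies in $t^{-1}k[t^{-1}]$, so along $D$ the poles of the right side are bounded by $6D$.  Thus $\sum_j\gamma_j\theta_j\in\mathcal L(6D)$, contrary to the choice of the $\theta_j$.
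\end{proof}

\begin{lemma} \label{embed}
There is an injective\/ $\F_p$-affine map $Z\colon\Omega\to\mathcal L(7D)$ such that $Z(\sigma\omega)=\sigma(Z(\omega))$ for all $\sigma\in\Gamma$ and $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Pick an affine function $\lambda\colon\Omega\to\F_p$ and points $\omega_1,\omega_2$ with $\lambda(\omega_1)\ne\lambda(\omega_2)$.  For $\theta\in E$ define
\[
Z_\theta(\omega):=\sum_{\rho\in\Gamma}\lambda(\rho^{-1}\omega)\,\rho(\theta).
\]
Then $Z_\theta$ is affine, and replacing $\rho$ by $\sigma\rho$ shows that $Z_\theta(\sigma\omega)=\sigma(Z_\theta(\omega))$.  The map $\theta\mapsto Z_\theta(\omega_1)-Z_\theta(\omega_2)$ is $k(t)$-linear.  It is a linear combination of the automorphisms $\rho$ in which the identity has a nonzero coefficient, so it is not the zero map.  By Lemma~\ref{span} it is nonzero at some $\theta\in\mathcal L(7D)$, and we put $Z:=Z_\theta$.

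The element $Z(x)$ is fixed by the stabilizer of $x$, so it lies in $k(x)$.  Its conjugates are the values of $Z$, which are not all equal, so it does not lie in $k(t)$.  Therefore $Z(x)$ generates $k(x)$ over $k(t)$.  Thus it has $d$ conjugates, which means that $Z$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmaff}]
Let $Z$ be as in Lemma~\ref{embed}, and put $z:=Z(x)$.  This element of $k(x)$ has no poles apart from the pole of $t$, so $z\in k[x]$.  Its minimal polynomial over $k(t)$ is
\[
M(Y):=\prod_{\omega\in\Omega}(Y-Z(\omega)).
\]
The roots of $M$ are distinct and form a coset of an $e$-dimensional $\F_p$-subspace of $E$.  Hence
\[
M(Y)=a_eY^{p^e}+\dots+a_1Y^p+a_0Y-b
\]
with $a_0=M'(Y)\ne 0$.  Next, define
\[
P:=\sum_{\omega\in\Omega}\omega\,\frac{M(Y)}{Y-Z(\omega)}.
\]
The coefficients of $M$ and $P$ are fixed by $\Gamma$.  They lie in $\mathcal L(7dD)$, because $\omega\in\mathcal L(D)$ and $Z(\omega)\in\mathcal L(7D)$.  So they are polynomials in $t$ of degree at most $7d$, and we write them as such.  Evaluating $P$ at $Y=z$ gives
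\begin{equation} \label{recover}
P(t,z)=x\,M'(z)=a_0(t)\,x.
\end{equation}

Let $c\in k$ satisfy $a_0(c)\ne 0$.  Specializing $x$ to $f^{-1}(c)$ in the identity $M(z)=0$ shows that the equation in the theorem has a solution in $k$.  Now let $y\in k$ be any solution.  Since $k[t,z]\cong k[t][Y]/(M)$, there is a $k$-algebra homomorphism $k[t,z,1/a_0(t)]\to k$ with $t\mapsto c$ and $z\mapsto y$.  By \eqref{recover} its domain contains $x$, and it sends $x$ to $\xi:=P(c,y)/a_0(c)$.  Applying it to $t=f(x)$ gives $f(\xi)=c$, so that $\xi=f^{-1}(c)$.  Finally, $y$ is the value of the polynomial $z$ at $\xi$, so it is unique.
\end{proof}

%##################################################################

\section{Proofs of Corollary~\ref{corall} and Corollary~\ref{corgm}}

To make use of Theorem~\ref{thmaff} we must evaluate the polynomials occurring in it.  The following is a crude two-variable form of the data structure of Kedlaya and Umans \cite[\S5]{KU}.  We give their argument, which simplifies when one does not keep track of exponents.

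\begin{lemma} \label{table}
Let $N\ge 2$, and let $P\in\F_q[X,Y]$ have degree at most $N$ in each variable.  There is a table of $(N\log q)^{O(1)}$ bits from which the value of $P$ at any point of\/ $\F_q^2$ can be computed in time $(\log Nq)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $L:=\lceil\log_2 Nq\rceil$, and let $j$ be minimal with $L^j>N$.  Then $j\le L$ and $L^j\le LN$.  By expanding exponents in base $L$ we can write
\[
P(X,Y)=G\bigl(X,X^L,\dots,X^{L^{j-1}},\,Y,Y^L,\dots,Y^{L^{j-1}}\bigr),
\]
where $G$ has degree less than $L$ in each of its $2j$ variables.  It suffices to evaluate $G$.

Each element of $\F_q$ is represented by a polynomial in $\Z[w]$ of degree less than $m$ with coefficients in $\{0,\dots,p-1\}$, and the sum of these coefficients is less than $q$.  Lift the coefficients and the arguments of $G$ in this way.  The resulting value $H\in\Z[w]$ has degree at most $(2jL+1)m$, and its coefficients are nonnegative and less than $K:=L^{2j}q^{2jL+1}$.  So $H$ can be read off from the base-$K$ digits of $H(K)$, which is an integer with $L^{O(1)}$ bits.  By the Chinese remainder theorem, $H(K)$ can be recovered in time $L^{O(1)}$ from its residues modulo the primes up to some bound $B=L^{O(1)}$.

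Let $G_K$ be the integer polynomial obtained from the lift of $G$ by putting $w=K$.  It does not depend on the arguments, and $H(K)$ is its value at the lifted arguments with $w=K$.  For each prime $\ell\le B$, we store the values of $G_K$ at all points of $(\Z/\ell\Z)^{2j}$.  Each required residue is then a single entry of the table, and the number of entries is at most $B^{2j+1}=(LN)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corall}]
The polynomial $f$ is a composition of at most $\log_2d$ indecomposable polynomials.  Each of them permutes every finite field which $f$ permutes, so each is exceptional.  We may therefore assume that $f$ is indecomposable.  If $f'=0$ then $f=\alpha X^p+\beta$, and $f^{-1}(c)=((c-\beta)/\alpha)^{q/p}$.  If $d$ is not a power of $p$ then Theorem~\ref{thmnon} applies.

In the remaining case, store the tables of Lemma~\ref{table} for the polynomials $a_0,\dots,a_e,b,P$ of Theorem~\ref{thmaff}.  Also store a sorted list of the pairs $(c,f^{-1}(c))$ with $c\in\F_q$ and $a_0(c)=0$; there are at most $7d$ of these.  Given $c$, first look for it in this list by binary search.  If it is absent, compute the $a_i(c)$ and $b(c)$.  The equation for $y$ is then a system of $m$ linear equations in $m$ unknowns over $\F_p$.  Solve it, and return $P(c,y)/a_0(c)$.  Since $e\le\log_2d$, all of this takes time $(\log dq)^{O(1)}$.
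\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgm}]
Since $\tau^2\ne 4/a$, the ring $R$ is either $\F_{q^2}$ or $\F_q\times\F_q$.  In the first case $\phi$ is the $p^{m+r}$-th power map, and $h=2m/\gcd(2m,m+r)$.  In the second case $\phi(y_1,y_2)=(y_2^s,y_1^s)$, and $h$ is the least common multiple of $2$ and $m/\gcd(m,r)$.  In both cases $h\mid 2m$.

Put $\Psi(y):=-A\phi(y)$, so that $\Psi^i(y)=V_i\,\phi^i(y)$.  Equation \eqref{gmlin} says that $(1-\Psi)u=1$, and applying $\Sigma:=1+\Psi+\dots+\Psi^{h-1}$ gives
\[
(1-V_h)u=V_0+\dots+V_{h-1}.
\]
It remains to check that $y:=1-V_h$ is a unit.  Suppose not, so that $y\bar y=0$.  Since $\phi$ fixes $V_h$, we have $y^2=y\bar y^{\,s}=0$, and hence $V_h=1$.  Then $(1-\Psi)\Sigma=0$.  We showed in Section~2 that $1-\Psi$ is injective, so $\Sigma=0$.  Let $\pi$ be a homomorphism from $R$ onto a field.  Then $\sum_{i<h}\pi(V_i)\,\pi\circ\phi^i=0$, and $\pi(V_0)=1$.  But the description of $\phi$ above shows that the homomorphisms $\pi\circ\phi^i$ with $0\le i<h$ are distinct, so they are linearly independent.  This contradiction proves the formula.

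Finally, the sums $U_i:=V_0+\dots+V_{i-1}$ satisfy
\[
U_{i+j}=U_i+V_i\,\phi^i(U_j)\qquad\text{and}\qquad V_{i+j}=V_i\,\phi^i(V_j).
\]
Thus $U_h$ and $V_h$ are reached in $O(\log 2m)$ steps, each of which uses two multiplications in $R$ and two applications of a power of $\phi$.  Up to conjugation, such a power is the $p^n$-th power map for some $n<2m$, so it costs $O(\log q)$ operations in $\F_q$.  The same bound covers the final division, and also the test of whether $\tau^2-4/a$ is a square, which determines $h$.
\end{proof}

%##################################################################

\end{document}
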